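\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A Sum Rule for the Dimension of Diffusion Limited Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

An exact sum rule is derived for off-lattice diffusion limited aggregation in two dimensions. It implies that the fractal dimension $D$ and the slope $\alpha=\tau'(3)$ of the multifractal spectrum obey $D\geq\alpha(5\alpha-1)/(3\alpha-1)$. This is proved for the Witten--Sander process itself, at finite size, with no closure or scaling assumption. It bounds the higher multifractal exponents in terms of $D$, and it turns Hastings' relation between $D$ and the Fourier spectrum of the conformal map into two rigorous inequalities. The sum rule also holds for the dielectric breakdown model. The value of $D$ is not determined.

\section{Introduction and Notation}
\subsection{Introduction}

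In diffusion limited aggregation (DLA), Brownian particles come one at a time from infinity and freeze where they first touch a cluster \cite{WS}. Off-lattice simulations in the plane give a dimension $D=1.713\pm0.003$ \cite{DLP}. The growth probabilities $p_i$ of a cluster of size $R$ are described by exponents $\tau(q)$, where $\sum_ip_i^q\sim R^{-\tau(q)}$.

Hastings \cite{Hastings} obtained $D=1.7$ and $\tau(q)=0.7q-0.4$ for odd $q\geq3$, starting from the conformal mapping model \cite{HL}. His calculation replaces the walkers by a cutoff and a Gaussian noise, makes an adiabatic assumption, and stops at the lowest order of a renormalization group. The errors of these steps are not controlled.

Much less is known exactly. Kesten's bound gives $D\geq3/2$ \cite{Kesten,LS}, and it is still open whether the radius grows faster than the square root of the mass \cite{DJ}. Halsey \cite{Halsey26} lists three links between $D$ and the spectrum, all found by 1987. These are Makarov's theorem $\tau'(1)=1$ \cite{Makarov}, the electrostatic scaling law $\tau(3)=D$ \cite{Halsey87}, and the Turkevich--Scher relation \cite{TS}, of which Kesten's argument supports the inequality $D\geq1+\tau'(\infty)$. Ref.~\cite{Halsey26} adds the amplitude in the electrostatic law.

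We prove a fourth relation,
\begin{equation}
\label{main}
D\geq\Psi(\alpha),\qquad \Psi(\alpha)=\frac{\alpha(5\alpha-1)}{3\alpha-1},\qquad\alpha=\tau'(3),
\end{equation}
together with an exact expression for $D-\Psi(\alpha)$. The electrostatic law and the concavity of $\tau$ give only $D\geq2\alpha$. At $\alpha=3/4$, for example, that bound is $1.5$, while (\ref{main}) gives $1.65$. The existence of limiting exponents is not known, so we prove (\ref{main}) for exponents defined at finite $R$. It does not narrow the unconditional range $3/2\leq D\leq2$.

The idea is as follows. We measure the roughness of the cluster by a bounded functional of its conformal map. At each length scale, the advance of the surface lowers this functional, and uneven growth can raise it. Since there are of order $\log R$ scales and the functional is bounded, the two effects must balance on average. Thus sharp tips can be maintained only by sufficiently uneven growth. In DLA both the sharpness and the unevenness are fixed by $D$ and $\alpha$.

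The closest earlier work is that of Ball and Somfai \cite{BS}. For a continuum model with a Fourier cutoff, they wrote the evolution equation for the second moments of $\log F_z$, where $F$ is the conformal map, and solved it in a Gaussian approximation. Our balance is a real space form of that equation. The new points are that it holds for actual walkers and that it constrains the exponents without any closure.

Several other ingredients have precedents. Dirichlet energies of $\log F_z$ along Loewner chains are studied in \cite{Vasilev,VW}. The expression of an entropy as a mean of $|\nabla\log u|^2$, for positive harmonic $u$, is familiar from \cite{Kaimanovich}. The comparison of a capacity increment with a squared growth probability is due to Halsey \cite{Halsey87}, and is proved on the lattice in \cite{LS}.

The argument has four stages. First, we estimate the change of potential caused by one walker. Second, we derive identities that hold for any fixed cluster. Third, we follow the roughness in time and obtain the sum rule. Fourth, we extract the exponents. The paper ends with a comparison with earlier results.

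\subsection{Notation}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$, and $X\asymp Y$ if each of two positive quantities is bounded by a constant times the other. Constants $c,C>0$ never depend on the cluster or on $R$. They may depend on $q$, and in section 5.4 on $\eta$.

The letters $w,s$ denote points of the physical plane, $d^2w$ is the area element, and $B(w,r)$ is a closed disc. The letters $x,y$ are conformal coordinates. As subscripts, $x,y,z$ denote derivatives, except that $a_y,b_y$ are components of the vectors $a,b$. The symbol $E$ is the average over the next walker with the present cluster fixed. Our $\alpha$ is a singularity exponent, and is unrelated to the model parameter of \cite{Hastings}.

\section{Model and Single Growth Step}

This section defines the process and its exponents, and then estimates the effect of one walker. These estimates will bound all errors at the scale of a particle.

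\subsection{Model and Exponents}

The walkers are discs of unit diameter. Let $K=K_n$ be the union of the discs of radius one about the first $n$ centers, with its holes filled, and let $\Omega$ be its complement. The next center $s\in\partial K$ is distributed according to the harmonic measure $\omega$ seen from infinity.

Let $F(z)=F_1z+F_0+\dots$, with $F_1>0$, map $|z|>1$ conformally onto $\Omega$. The number $F_1$ is the capacity of $K$. The capacity of a connected compact set lies between one quarter of its diameter and its diameter. Since the centers are at least one unit apart, $n\lesssim F_1^2$. Put
\[
\lambda_n=\log F_1(n+1)-\log F_1(n).
\]

Fix a large $R$ and let $L=\log R$. Let $W$ be the set of steps with $R\leq F_1(n)<eR$, and let $N$ be their number. Divide the plane into squares of side $1/4$, with harmonic measures $p_i$. Define
\begin{equation}
\label{defs}
D_R=\frac{\log N}{L},\qquad
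R^{-\tau_R(q)}=\frac1N\sum_{n\in W}\sum_ip_i^q,\qquad
\alpha=\frac1{2L}\sum_{n\in W}\lambda_n\log\frac1{\lambda_n}.
\end{equation}
Thus the walkers responsible for the growth of $F_1$ typically have $\lambda\approx R^{-2\alpha}$. Section 5.2 shows that $\alpha$ is the slope of the spectrum at $q=3$. Until section 4.2 we consider one step in $W$ and omit the index $n$.

\subsection{Conformal Coordinates}

Parametrize $\Omega$ by $w=\phi(x+iy)=F(e^{y-ix})$, with $y>0$ and $x$ taken modulo $2\pi$. The coordinate $y$, considered as a function of $w$ and extended by zero to $K$, is the potential $g(w)$. It obeys $\Delta g=2\pi\omega$, and $dx\,dy=|\nabla_wg|^2d^2w$. An unmarked $\nabla$ acts on $x,y$. Put
\[
h=\log|\phi'|=-\log|\nabla_wg|,\qquad \rho=ye^h,\qquad b=y\nabla h.
\]
The vector $b$ measures the distortion of the map at scale $y$. It vanishes for a flat surface.

Let $d(w)$ be the distance from $w$ to $K$. For $y\leq2$,
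\begin{equation}
\label{koebe}
\rho/4\leq d\leq2\rho,\qquad |b|\leq4,\qquad \rho\geq cRy^2 .
\end{equation}
Indeed, $\phi$ is univalent on the disc of radius $y$ about $x+iy$. Koebe's theorem and Bieberbach's coefficient bound \cite{Pom} then give $d\geq\rho/4$ and $|b|\leq4$. Harnack's inequality gives $|\nabla_wg|\leq2g/d$. The last bound follows from the distortion theorem
\[
1-|z|^{-2}\leq|F_z|/F_1\leq(1-|z|^{-2})^{-1},
\]
which also gives $\rho\asymp R$ for $1/2\leq y\leq1$. By (\ref{koebe}), $g\lesssim R^{-1/2}$ within any fixed distance of $K$.

We use three more standard inequalities. Integrating $\Delta g=2\pi\omega$ against a smooth bump gives
\begin{equation}
\label{bump}
\omega(B(w,r))\lesssim\max_{B(w,2r)}g.
\end{equation}
If $v$ vanishes at $y=0$, Hardy's inequality on vertical lines gives
\begin{equation}
\label{hardy}
\iint\frac{v^2}{y^2}\,dx\,dy\leq4\int_\Omega|\nabla_wv|^2d^2w.
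\end{equation}
If $v\geq0$ is subharmonic on a disc, Caccioppoli's inequality bounds its Dirichlet integral over a smaller concentric disc by $C(\max v)^2$, with $C$ depending only on the ratio of the radii.

\subsection{Effect of One Walker}

Suppose the walker stops at $s$. Let $g_s$ and $\omega_s$ be the potential and harmonic measure of the enlarged cluster, and let $m=\max_{B(s,10)}g$. Let $\Gamma(w,w')$ be the Green function of $\Omega$, extended by zero and normalized by $\Gamma(\infty,w')=g(w')$. The drop in potential is
\begin{equation}
\label{drop}
u_s(w)=g(w)-g_s(w)=\int_\Omega\Gamma(w,w')\,d\omega_s(w'),\qquad
\lambda=u_s(\infty)=\int g\,d\omega_s.
\end{equation}
The maximum principle gives $0\leq u_s\leq\min(g,m)$. The part of $\omega_s$ in $\Omega$ lies in $B(s,1)$, so (\ref{bump}) for the enlarged cluster gives
\begin{equation}
\label{upper}
\omega_s(\Omega)\lesssim m,\qquad\lambda\lesssim m^2\lesssim1/R.
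\end{equation}

For a lower bound, let $t=\max_{B(s,1)}g$. Apply $F^{-1}$, a rotation, and the map $z+1/z$. The enlarged cluster becomes a connected set of capacity $e^\lambda$ containing $-2$ and $2\cosh t$. Hence $e^\lambda\geq\cosh^2(t/2)$. By (\ref{bump}), if $s$ is in square $i$,
\begin{equation}
\label{lower}
p_i^2\lesssim t^2\lesssim\lambda.
\end{equation}

Three further estimates follow from (\ref{drop}). First, the Dirichlet integral of the Green potential $u_s$ is $2\pi\int u_s\,d\omega_s=2\pi\lambda$. So (\ref{hardy}) gives
\begin{equation}
\label{square}
\iint\frac{u_s^2}{y^2}\,dx\,dy\leq8\pi\lambda.
\end{equation}

Second, $\Gamma(w,\cdot)$ is subharmonic away from $w$, so it is at most its mean over a unit disc. With (\ref{upper}), this gives
\begin{equation}
\label{far}
u_s(w)\lesssim m\int_{B(s,2)}\Gamma(w,w')\,d^2w'\qquad\mbox{for }|w-s|\geq3.
\end{equation}

Third, let $\chi_1(y)$ take values in $[0,1]$, equal one for $y\leq1/2$, and vanish for $y>2$. The mean of $\Gamma(\cdot,w')$ over $x$ at height $y$ is $\min(y,g(w'))$. Therefore
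\begin{equation}
\label{logint}
\frac1{2\pi}\iint\chi_1u_s\frac{dx\,dy}{y}
=\int g\Bigl(\log\frac1g+O(1)\Bigr)d\omega_s
=\frac\lambda2\log\frac1\lambda+O(m^2).
\end{equation}
The last step uses (\ref{upper}), in the forms $\int g\log(m/g)\,d\omega_s\lesssim m^2$ and $\lambda\log(m^2/\lambda)=O(m^2)$.

\subsection{Average Over the Walker}

Define the mean potential drop and the mean growth rate by
\[
u=Eu_s,\qquad Z=E\lambda=u(\infty).
\]
The function $u$ is positive and harmonic where $d>1$. To estimate it near the cluster, let $U=\{w:d(w)\leq200\}$ and $P(w)=\omega(B(w,500))$.

We claim that
\begin{equation}
\label{gP}
\max_{B(w,20)}g\lesssim P(w)\qquad\mbox{for }w\in U.
\end{equation}
Take $w'\in B(w,20)\cap\Omega$. Some unit disc of $K$ lies in $B(w',222)$. By comparison with the exterior of that disc, $\Gamma(\cdot,w')\leq C$ on the circle of radius $300$ about $w'$. A Brownian path from this circle hits $K$ inside $B(w',400)$ with probability at least $c$. By the maximum principle, $\Gamma(\cdot,w')$ is at most $C/c$ times this hitting probability everywhere outside the circle. Evaluating at infinity proves (\ref{gP}).

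Each value of $P$ is at most a sum of boundedly many neighboring $p_i$. Thus (\ref{upper}), (\ref{lower}) and (\ref{gP}) give, for $q>1$,
\begin{equation}
\label{moments}
\sum_ip_i^q\lesssim E\lambda^{(q-1)/2}\lesssim Em^{q-1}\lesssim\sum_ip_i^q,
\qquad \int P^qd^2w\lesssim\sum_ip_i^q.
\end{equation}
In particular $Z\asymp\sum_ip_i^3\asymp Em^2$.

From any point of $U$, a Brownian path hits $K$ within unit time with probability at least $c$. By the strong Markov property, its expected time in $U$ before hitting $K$ is bounded. Hence $\int_U\Gamma(w,w')d^2w'\lesssim1$ for all $w$. Since $\Gamma$ is symmetric, Schur's test shows that it is a bounded operator on every $L^r(U)$, $r\geq1$.

Let $u^*(w)$ be the average of $u_s(w)$ with the contribution of $|w-s|<3$ removed. It equals $u$ where $d\geq3$. Equations (\ref{far}) and (\ref{gP}) give $u^*(w)\lesssim\int_U\Gamma(w,w')P(w')^2d^2w'$. Taking $r=3/2$, and then using H\"older's inequality, we find
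\begin{equation}
\label{layer}
\int_U(u^*)^{3/2}d^2w\lesssim\int P^3d^2w\lesssim Z,\qquad
\int_Uu^*P\,d^2w\lesssim Z.
\end{equation}

\section{Cutoffs and Static Identities}

We now define an average over the scales between a particle and the whole cluster, with each place weighted by its growth. Integration by parts gives four identities for this average. The cutoffs belong to the average only, and the dynamics is unchanged.

\subsection{Cutoffs}

Choose smooth functions $\chi_1,\chi_2$ with values in $[0,1]$. Let $\chi_1(y)$ be one for $y\leq1/2$ and zero for $y\geq1$. Let $\chi_2(\rho)$ be zero for $\rho\leq40$ and one for $\rho\geq80$. Put
\begin{equation}
\label{mu}
\chi=\chi_1(y)\chi_2(\rho),\qquad d\mu=\frac{\chi u\,dx\,dy}{2\pi y},\qquad a=y\nabla\log u.
\end{equation}
The vector $a$ measures the unevenness of the growth at scale $y$. By (\ref{koebe}), $\chi$ has compact support in $\Omega$, on which $d\geq10$. There $|a|\lesssim1$ by Harnack's inequality. Cauchy's estimate for $\phi''/\phi'$ gives $y^2|\nabla^2h|\lesssim1$, and so
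\[
y|\nabla\chi|+y^2|\nabla^2\chi|\lesssim1.
\]

The derivatives of $\chi$ are supported in two regions. The {\it outer edge} is $1/2\leq y\leq1$. There $\chi_2=1$ and $\log\rho=L+O(1)$. Since $u$ is harmonic for $y>1/4$, including infinity, its mean over $x$ is $Z$ on this edge, and $u\asymp Z$.

The {\it inner edge} is $40\leq\rho\leq80$, $y\leq1$. It lies in $U$, and on it $dx\,dy/y\asymp g\,d^2w$. Apply $t(1+|\log t|)\lesssim1+t^{3/2}$ with $t=u/g^2$. By (\ref{gP}) and (\ref{layer}),
\begin{equation}
\label{edge}
\iint_{\rm inner}\Bigl(1+\Bigl|\log\frac u{y^2}\Bigr|\Bigr)\frac{u\,dx\,dy}y
\lesssim\int_U\bigl(g^3+(u^*)^{3/2}\bigr)d^2w\lesssim Z.
\end{equation}
In particular, {\it any integrand of size $O(u/y)$ supported on the edges contributes $O(Z)$.}

\subsection{Total Weight}

We next show that
\begin{equation}
\label{mass}
\int d\mu=\frac12E\Bigl[\lambda\log\frac1\lambda\Bigr]+O(Z).
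\end{equation}
By (\ref{logint}), it is enough to show that the region $\rho\leq80$, $y\leq1$ contributes $O(Z)$ to $\iint u\,dx\,dy/y$. Cover this region by discs $B(w_j,1)$ with $w_j\in\mathbb Z^2$ and $d(w_j)\leq161$. For given $s$, one disc contributes at most
\[
J_j=\int_{B(w_j,1)\cap\Omega}\frac{u_s}g|\nabla_wg|^2d^2w.
\]

If $|w_j-s|\leq7$, then $u_s\leq g$ and Caccioppoli's inequality give $J_j\lesssim m^2$. There are boundedly many such discs.

Otherwise $u_s$ is subharmonic on $B(w_j,4)$. Let $\theta$ be a smooth bump equal to one on $B(w_j,1)$ and supported in $B(w_j,2)$. The Cauchy--Schwarz inequality and (\ref{hardy}) give
\[
J_j\leq2\|\nabla_w(\theta u_s)\|_{L^2}\,\|\nabla_wg\|_{L^2(B(w_j,1))}.
\]
Caccioppoli's inequality, the mean value inequality and (\ref{gP}) then give
\[
J_j\lesssim\max_{B(w_j,3)}u_s\,\max_{B(w_j,2)}g\lesssim\int_{B(w_j,4)}u_sP\,d^2w.
\]
Summing over $j$ and averaging over $s$, we obtain at most $C(Em^2+\int_Uu^*P\,d^2w)\lesssim Z$. This proves (\ref{mass}).

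\subsection{Four Identities}

Both $u$ and $h$ are harmonic on the support of $\chi$. We have $u_y=(u/y)a_y$ and $\nabla\cdot(yu\nabla h)=(u/y)(b_y+a\cdot b)$. Multiplying by $\chi$ and integrating by parts leaves only edge terms, so
\begin{align}
\int a_y\,d\mu&=O(Z),\label{id1}\\
\int(b_y+a\cdot b)\,d\mu&=O(Z).\label{id2}
\end{align}

For any smooth $\psi$, Green's formula gives
\begin{equation}
\label{green}
\frac1{2\pi}\iint\chi y\,\Delta(u\psi)\,dx\,dy=\frac1{2\pi}\iint u\psi\,\Delta(\chi y)\,dx\,dy.
\end{equation}
The function $\Delta(\chi y)$ is $O(1/y)$ and is supported on the edges. Also $\int_{1/2}^1(y\chi_1)''dy=-1$. Hence, if $\psi=\psi_0+O(1)$ on the outer edge for a constant $\psi_0$, that edge contributes $-Z\psi_0+O(Z)$.

Take $\psi=\log\rho$, with $\psi_0=L$, and then $\psi=\log(u/y^2)$, with $\psi_0=\log Z$. In both cases the inner edge contributes $O(Z)$, by (\ref{edge}). Direct differentiation gives
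\[
y\Delta(u\log\rho)=\frac uy(2a\cdot b+2a_y-1),\qquad
y\Delta\Bigl(u\log\frac u{y^2}\Bigr)=\frac uy(|a|^2-4a_y+2).
\]
Using (\ref{id1}), we obtain
\begin{align}
\int(1-2a\cdot b)\,d\mu&=ZL+O(Z),\label{id3}\\
\int(2+|a|^2)\,d\mu&=Z\log\frac1Z+O(Z).\label{id4}
\end{align}

\section{Sum Rule}

The static identities do not involve $|b|^2$. Its average is fixed by the dynamics. We find it by computing the change of the roughness in one step and summing over steps.

\subsection{Change of Roughness}

Define the roughness by
\[
{\cal E}=\frac1{2\pi}\iint\chi|b|^2dx\,dy.
\]
By (\ref{koebe}), $0\leq{\cal E}\leq16$. To compare two clusters, write this in the physical plane as $2\pi{\cal E}=\int\Phi[g]\,d^2w$, where
\[
\Phi[g]=\chi_1(g)\,\chi_2\Bigl(\frac g{|\nabla_wg|}\Bigr)\,g^2\,\bigl|\nabla_w\log|\nabla_wg|\bigr|^2,
\]
and $\Phi=0$ on the cluster.

Both $\Phi[g]$ and $\Phi[g_s]$ are supported in the set $d\geq10$, $g\leq2$. About each point of this set, $g$ and $u_s$ are nonnegative and harmonic on a disc of radius $d-1\asymp\rho$. Their $k$th derivatives are therefore $O(g/\rho^k)$ and $O(u_s/\rho^k)$. Let $\delta\Phi[u_s]$ be the derivative of $\Phi[g-tu_s]$ at $t=0$. Then on this set
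\begin{equation}
\label{taylor}
\Phi[g_s]-\Phi[g]=\delta\Phi[u_s]+O(u_s^2/\rho^2),\qquad\delta\Phi[u_s]=O(gu_s/\rho^2).
\end{equation}

To verify the remainder, suppose first that $u_s/g$ is below a small constant. For $0\leq t\leq1$, the value and gradient of $g-tu_s$ then remain comparable in size to $g$ and $g/\rho$. The second $t$ derivative of $\Phi$ is $O((u_s/g)^2g^2/\rho^2)$, and Taylor's theorem applies. If instead $u_s/g$ exceeds that constant, apply (\ref{koebe}) to both clusters. Each of $\Phi[g_s]$, $\Phi[g]$ and $\delta\Phi[u_s]$ is then $O(g^2/\rho^2)=O(u_s^2/\rho^2)$. This case includes points that the new walker seals off.

Since $d^2w/\rho^2=dx\,dy/y^2$, the remainder integrates to $O(\lambda)$ by (\ref{square}). Let $\delta{\cal E}$ be the actual change of ${\cal E}$ in the step. From $u_s\leq g$, (\ref{taylor}) and (\ref{logint}), we also have
\begin{equation}
\label{jump}
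|\delta{\cal E}|\lesssim m^2\log(1/m).
\end{equation}

Averaging the linear term replaces $u_s$ by $u$. At fixed $w$, the variations are $\delta g=-u$ and $\delta h=\nabla_wg\cdot\nabla_wu/|\nabla_wg|^2=u_y$. The variation of $\chi$ is $O(u/y)$ and is supported on the edges. Returning to conformal coordinates,
\[
E\,\delta{\cal E}=\frac1{2\pi}\iint\chi\bigl(-2yu|\nabla h|^2+2y^2\nabla h\cdot\nabla u_y\bigr)dx\,dy+O(Z).
\]
Because $h$ and $u$ are harmonic,
\[
2\nabla h\cdot\nabla u_y=\partial_y(\nabla h\cdot\nabla u)+\partial_x(h_xu_y-h_yu_x).
\]
Integrate by parts. Derivatives falling on $\chi$ give edge terms, and the derivative of $y^2$ gives $-2y\nabla h\cdot\nabla u$. The result is
\begin{equation}
\label{balance}
E\,\delta{\cal E}=-2\int\bigl(|b|^2+a\cdot b\bigr)d\mu+O(Z).
\end{equation}
The first term is the smoothing due to the advance of the surface. The second is the effect of uneven growth.

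\subsection{Sum Over Steps}

By (\ref{upper}), $\sum_W\lambda_n=1+O(1/R)$ and $\alpha\geq1/2-O(1/L)$. The sum of the changes $\delta{\cal E}_n$ over $W$ telescopes and is $O(1)$.

Let $X_n$ be any of $\lambda_n$, $\lambda_n\log(1/\lambda_n)$ and $\delta{\cal E}_n$. Equations (\ref{upper}) and (\ref{jump}) give $X_n^2\lesssim m^2L^2/R$, so $EX_n^2\lesssim Z_nL^2/R$. Whether $n\in W$ is known before the walker is released, and every such $n$ is $O(R^2)$. Thus $\sum_W(X_n-EX_n)$ is a finite sum of martingale differences.

Over all histories, $\sum_WZ_n$ and $\sum_W\lambda_n$ have the same mean. The variance of each of our three martingale sums is therefore $O(L^2/R)$. By Chebyshev's inequality, all three are at most $1/L$ in absolute value, except with probability $O(L^4/R)$.

{\it From now on we work outside this exceptional event.} By the Borel--Cantelli lemma, all conclusions hold almost surely for $R=e^k$ and all large integers $k$. We have
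\begin{equation}
\label{sums}
\sum_WZ_n=1+O(1/L),\quad
\sum_WE\Bigl[\lambda_n\log\frac1{\lambda_n}\Bigr]=2\alpha L+O(1),\quad
\sum_WE\,\delta{\cal E}_n=O(1).
\end{equation}

Define the average over places, scales and steps by
\[
\langle Q\rangle=\sum_W\int Q\,d\mu_n\Big/\sum_W\int d\mu_n.
\]
By (\ref{mass}), the denominator is $\alpha L+O(1)$. Every error $O(Z)$ thus becomes $O(1/L)$ in an average. Equation (\ref{id3}) gives $1-2\langle a\cdot b\rangle=1/\alpha+O(1/L)$. Combining this with (\ref{id1}), (\ref{id2}) and (\ref{balance}) gives the sum rule:

{\it Up to errors $O(1/L)$,}
\begin{equation}
\label{sumrule}
\langle|b|^2\rangle=\langle b_y\rangle=-\langle a\cdot b\rangle=\frac{1-\alpha}{2\alpha},\qquad\langle a_y\rangle=0.
\end{equation}

The mean square distortion of the map is therefore fixed by the single exponent $\alpha$. Its positivity shows that $\alpha\leq1+O(1/L)$.

\section{Dimension and Higher Exponents}

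We complete a square to obtain the dimension, and then derive bounds on the multifractal exponents and on the Fourier spectrum of the map. The last subsection treats other growth rules.

\subsection{Formula for the Dimension}

Let $\pi_n=Z_n/\sum_WZ_n$ and $H=\sum_W\pi_n\log(N\pi_n)$. Then $0\leq H\leq\log N\lesssim L$, and $H$ vanishes if the mean growth rate is constant throughout $W$. By (\ref{sums}), $\sum_WZ_n\log(1/Z_n)=\log N-H+O(1)$. Summing (\ref{id4}) therefore gives
\begin{equation}
\label{Dfisher}
D_R=\alpha\bigl(2+\langle|a|^2\rangle\bigr)+H/L+O(1/L).
\end{equation}

Let $\hat y$ be the unit vector in the $y$ direction, and put
\[
\kappa=\frac{1-\alpha}{2\alpha},\qquad \xi=a+\frac{b-\kappa\hat y}{1-\kappa}.
\]
Here $1-\kappa\geq1/2-O(1/L)$. Every term in $\langle|\xi|^2\rangle$ other than $\langle|a|^2\rangle$ is given by the sum rule. Up to $O(1/L)$,
\begin{equation}
\label{complete}
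\langle|\xi|^2\rangle=\langle|a|^2\rangle-\frac{2\kappa}{1-\kappa}+\frac{\kappa-\kappa^2}{(1-\kappa)^2}
=\langle|a|^2\rangle-\frac{1-\alpha}{3\alpha-1}.
\end{equation}
Substitution in (\ref{Dfisher}) proves our main result:

{\it For off-lattice DLA, with probability $1-O(L^4/R)$,}
\begin{equation}
\label{formula}
D_R=\frac{\alpha(5\alpha-1)}{3\alpha-1}+\alpha\langle|\xi|^2\rangle+\frac HL+O(1/L).
\end{equation}
{\it The second and third terms are nonnegative. Hence at least $cR^{\Psi(\alpha)}$ walkers are added while the capacity grows from $R$ to $eR$.}

\subsection{Multifractal Exponents}

Equations (\ref{moments}) and (\ref{sums}) recover the electrostatic law, $\tau_R(3)=D_R+O(1/L)$. For any $q>1$, apply Jensen's inequality to the average over steps and walkers weighted by $\lambda$. This gives
\[
\sum_W\sum_ip_i^q\asymp\sum_WE\bigl[\lambda\cdot\lambda^{(q-3)/2}\bigr]\geq cR^{-(q-3)\alpha},
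\]
or
\begin{equation}
\label{tangent}
\tau_R(q)\leq D_R+(q-3)\alpha+O(1/L).
\end{equation}
Thus $\alpha$ is the slope of a supporting line at $q=3$. If $\tau_R$ converges to a function differentiable at $3$, then $\alpha\to\tau'(3)$, and (\ref{formula}) gives (\ref{main}).

We can also eliminate $\alpha$ without assuming convergence. Take $R=e^k$ and let $D=\limsup D_R$. Every limit point of $\alpha$ lies in $[1/2,1]$ and satisfies $\Psi(\alpha)\leq D$, which is $5\alpha^2-(1+3D)\alpha+D\leq0$. It is therefore at most the larger root,
\begin{equation}
\label{A}
A(D)=\frac{1+3D+\sqrt{9D^2-14D+1}}{10}.
\end{equation}
{\it Almost surely, for every $q\geq3$,}
\begin{equation}
\label{taubound}
\limsup\tau_R(q)\leq D+(q-3)A(D).
\end{equation}

\subsection{Fourier Spectrum}

The basic field in \cite{Hastings} is $G=1/F_z=\sum_{j\geq0}G_{-j}z^{-j}$. For $\Lambda\geq1$, define its mean power below wavenumber $\Lambda$ by
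\[
S(\Lambda)=\frac1N\sum_W\sum_j|G_{-j}/G_0|^2e^{-2j/\Lambda}.
\]
Hastings computes the dimension from $R^2/N\propto S(R^{1/2})$, choosing the cutoff $R^{1/2}$ by a heuristic argument. We show that {\it for DLA itself,}
\begin{equation}
\label{fourier}
S(R^{1/2})\lesssim R^2/N\lesssim L^2S(R^\alpha).
\end{equation}

Let $v=e^{-2h}=|\nabla_wg|^2$. Since $G_0=1/F_1$, Parseval's identity gives, for $y\leq1$,
\begin{equation}
\label{parseval}
\sum_W\int v(x,y)\,dx\asymp NR^{-2}S(1/y).
\end{equation}
The function $S$ is nondecreasing. Also $S(2\Lambda)\lesssim S(\Lambda)$, because $|b|\leq4$. Constant factors in $\Lambda$ are therefore immaterial.

For the first inequality, choose $y_0=CR^{-1/2}$ so that $\rho>80$ for $y\geq y_0$. The function $v$ is subharmonic, and decays with its gradient as $y\to\infty$. Integrating $\Delta v\geq0$ against $\chi_2(\rho)\min(y,y_0)$ gives
\[
\int v(x,y_0)\,dx\lesssim\iint_{\rm inner}v\,\frac{dx\,dy}y\lesssim\int_Ug^3d^2w\lesssim Z.
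\]
Summing over $W$ and using (\ref{parseval}) proves the first inequality.

For the second, use again the average weighted by $\lambda$. The positive variable $\log(1/\lambda)$ has mean $M=2\alpha L+O(1)$. By Markov's inequality, it is at most $M+1$ with probability at least $1/(M+1)$. So walkers with $\lambda\geq cR^{-2\alpha}$ contribute at least $c/L$ to $\sum_WE\lambda$.

Such a walker has $m\geq cR^{-\alpha}$. Choose $w\in B(s,10)$ with $g(w)=m$. On the disc $B(w,d(w)/2)$ we have $g\asymp m$ and $|\nabla_wg|\asymp m/d(w)$. The integral of $v\,dx\,dy/y$ over this disc is thus at least $cm^3$, and the disc lies in $B(s,15)$.

By (\ref{upper}) and (\ref{lower}), $p_i\lambda\lesssim m^3$ when $s$ is in square $i$. Summing over squares, whose neighborhoods have bounded overlap, we find
\[
\frac1L\lesssim\sum_W\int_{cR^{-\alpha}}^1\frac{dy}y\int v\,dx\lesssim LNR^{-2}S(R^\alpha).
\]
This completes the proof of (\ref{fourier}).

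Suppose now that $D_R\to D$, and that the spectrum has an exponent $\gamma\geq0$ in the following sense: $S(\Lambda)\leq R^{o(1)}\Lambda^\gamma$ for $\Lambda\leq R$, and $S(R^{1/2})=R^{\gamma/2+o(1)}$. Then (\ref{fourier}) and (\ref{A}) give
\begin{equation}
\label{gamma}
\gamma/2\leq2-D\leq\gamma A(D).
\end{equation}

\subsection{Dielectric Breakdown Model}

Fix $\eta>0$. Choose square $i$ with probability $p_i^\eta/Y$, where $Y=\sum_ip_i^\eta$, and then choose $s$ by harmonic measure within that square. This is an off-lattice form of the dielectric breakdown model \cite{NPW}, and $\eta=1$ is DLA.

Section 2.3 and equation (\ref{gP}) do not involve the law of $s$. The arguments of section 2.4 now give
\[
Z\asymp Em^2\asymp\frac1Y\sum_ip_i^{\eta+2},\qquad
Yu^*(w)\lesssim\int_U\Gamma(w,w')P(w')^{\eta+1}d^2w'.
\]
Schur's test with $r=(\eta+2)/(\eta+1)$ gives $\int_U(Yu^*)^rd^2w\lesssim YZ$. H\"older's inequality again gives $\int_Uu^*P\,d^2w\lesssim Z$. The bound $t(1+|\log t|)\lesssim1+t^r$ gives (\ref{edge}) with $Yu/y^{\eta+1}$ in place of $u/y^2$.

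Sections 3 and 4 use the law of $s$ only through these estimates. Hence the sum rule (\ref{sumrule}) and equation (\ref{complete}) hold unchanged. Taking $\psi=\log(Yu/y^{\eta+1})$ in (\ref{green}) replaces (\ref{id4}) by
\[
\int(\eta+1+|a|^2)\,d\mu=-Z\log\sum_ip_i^{\eta+2}+O(Z).
\]
Let $\tau_*=-L^{-1}\sum_WZ_n\log\sum_ip_i^{\eta+2}$. This is the exponent $\tau(\eta+2)$ with each step weighted by its mean growth. Summing over $W$, we find that {\it for every $\eta>0$,}
\begin{equation}
\label{dbm}
\tau_*\geq(\eta+1)\alpha+\frac{\alpha(1-\alpha)}{3\alpha-1}-O(1/L).
\end{equation}

\section{Comparison With Earlier Work and Discussion}

In this section we speak of limiting exponents, as the earlier literature does. None of the proofs above depends on it.

\subsection{Comparison With Earlier Work}

For $q\geq3$, concavity together with $\tau(1)=0$ and $\tau(3)=D$ gives $\tau(q)\leq(q-1)D/2$. Since $\Psi(\alpha)>2\alpha$ for $1/2\leq\alpha<1$, the bound (\ref{taubound}) is strictly stronger whenever $q>3$ and $D<2$. The Turkevich--Scher inequality gives $\tau(q)\leq q(D-1)$. At $D=1.71$, where $A(D)=0.797$, the comparison is:

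\begin{center}
\begin{tabular}{l|cccc}
$q$&4&5&6&7\\ \hline
better of these two earlier bounds&2.565&3.420&4.260&4.970\\
bound (\ref{taubound})&2.507&3.304&4.101&4.898\\
approximation of \cite{Hastings}&2.4&3.1&3.8&4.5
\end{tabular}
\end{center}
For $q\geq8$, the Turkevich--Scher bound remains the stronger one at this value of $D$.

Hastings finds $|G_{-j}|^2\propto j^{-2/5}$, which is $\gamma=3/5$. Given that spectrum, (\ref{gamma}) yields $1.58<D\leq1.7$. His value $2-1/2+1/5$ is thus the upper end of the allowed interval. Conversely, $D=1.71$ requires $0.36\leq\gamma\leq0.58$. If the measured dimension \cite{DLP} is correct, the law $j^{-2/5}$ cannot extend to $j\sim R^{1/2}$.

Let $f=(\eta+2)\alpha-\tau(\eta+2)$ be the dimension of the set of sites that produce the growth of capacity. Equation (\ref{dbm}) then takes a form independent of $\eta$,
\[
f\leq\frac\alpha{3\alpha-1}\,(4\alpha-2).
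\]
Brennan's conjecture, recently proved \cite{Brennan,BIPS}, corresponds to $f\leq4\alpha-2$ for every connected set. Our bound is smaller for $\alpha>1/2$. Near $\alpha=1$, it makes the gap $\alpha-f$ at least linear in $1-\alpha$. For a fixed fractal with a smooth spectrum, that gap is quadratic. The bound is therefore a consequence of the growth, and cannot follow from the geometry of connected sets alone.

The Gaussian theory of \cite{BS} provides a heuristic check on the sum rule. Suppose $h$ is Gaussian with variance $2\sigma\log(1/y)$, and growth is weighted by $e^{-th}$. Near a growth point, $h$ then has mean $\beta$ times the logarithm of the conformal distance to that point, where $\beta=2\sigma t=1/\alpha-1$. This gives $\langle|b|^2\rangle=\sigma+\beta^2/2$. The sum rule equates this to $\beta/2$, so $\sigma=(t-1)/(2t^2)$. With $t=1+\eta_1$, this is exactly the coefficient in equation (16) of \cite{BS}.

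\subsection{Discussion}

The curve $D=\Psi(\alpha)$ passes through $(\alpha,D)=(1/2,3/2)$ and $(1,2)$, the exponents of a needle and of a disc. We do not claim that it is optimal between these points. For $1/2<\alpha<3/5$ it lies slightly below Kesten's bound.

Equation (\ref{formula}) shows what is still needed to compute $D$. When the growth rate is steady, in the sense that $H=o(L)$, the dimension is fixed by $\alpha$ and $\langle|\xi|^2\rangle$. The second quantity measures the failure of the growth to be a pure power of the local field, since
\[
\xi=y\nabla\log\bigl(u\,|\phi'|^{1/(1-\kappa)}\,y^{-\kappa/(1-\kappa)}\bigr).
\]
We have determined neither quantity. We have also not treated lattice DLA, for which the estimates of section 2.4 would require a comparison of discrete and continuous harmonic measure.

The argument of section 4 uses only that the roughness is bounded and local. Functionals built from higher derivatives of the map should give further sum rules, and these may narrow the allowed exponents.

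\begin{thebibliography}{99}
\bibitem{WS} T. A. Witten and L. M. Sander, Phys. Rev. Lett. {\bf 47}, 1400 (1981).
\bibitem{DLP} B. Davidovitch, A. Levermann and I. Procaccia, Phys. Rev. E {\bf 62}, R5919 (2000).
\bibitem{Hastings} M. B. Hastings, {\it Renormalization theory of stochastic growth}, arXiv:cond-mat/9607007.
\bibitem{HL} M. B. Hastings and L. S. Levitov, Physica D {\bf 116}, 244 (1998).
\bibitem{Kesten} H. Kesten, J. Phys. A {\bf 20}, L29 (1987).
\bibitem{LS} I. Losev and S. Smirnov, {\it How long are the arms in DBM?}, arXiv:2307.14931.
\bibitem{DJ} A. Dembo and M. Junge, {\it Diffusion-limited aggregation: Boundary, vacancies and shape exclusion}, arXiv:2610.37625. This paper also reviews the off-lattice form of Kesten's bound.
\bibitem{Halsey26} T. C. Halsey, {\it Exact amplitude relations for diffusion-limited aggregation}, arXiv:2607.02216.
\bibitem{Makarov} N. G. Makarov, Proc. London Math. Soc. (3) {\bf 51}, 369 (1985).
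\bibitem{Halsey87} T. C. Halsey, Phys. Rev. Lett. {\bf 59}, 2067 (1987).
\bibitem{TS} L. A. Turkevich and H. Scher, Phys. Rev. Lett. {\bf 55}, 1026 (1985).
\bibitem{BS} R. C. Ball and E. Somfai, {\it Theory of diffusion controlled growth}, arXiv:cond-mat/0210598.
\bibitem{Vasilev} A. Vasil'ev, {\it Energy characteristics of subordination chains}, Ark. Mat. {\bf 45}, 141 (2007).
\bibitem{VW} F. Viklund and Y. Wang, {\it The Loewner--Kufarev energy and foliations by Weil--Petersson quasicircles}, Proc. London Math. Soc. (2024).
\bibitem{Kaimanovich} V. A. Kaimanovich, {\it Brownian motion on foliations: entropy, invariant measures, mixing}, Funct. Anal. Appl. {\bf 22}, 326 (1988).
\bibitem{Pom} Ch. Pommerenke, {\it Univalent Functions} (Vandenhoeck and Ruprecht, G\"ottingen, 1975).
\bibitem{NPW} L. Niemeyer, L. Pietronero and H. J. Wiesmann, Phys. Rev. Lett. {\bf 52}, 1033 (1984).
\bibitem{Brennan} OpenAI, {\it Brennan's conjecture and sharp inverse-square integral means}, preprint (September 2026).
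\bibitem{BIPS} I. Binder, O. Ivrii, I. Prause and S. Smirnov, {\it Brennan's conjecture and the universal integral means spectrum}, arXiv:2610.23853.
\end{thebibliography}
\end{document}
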